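\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Deformable hypersurfaces]{Compact Deformable Hypersurfaces in the Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact hypersurfaces of $\mathbb{S}^{4}$ that admit a smooth isometric bending. They are minimal, their Gauss-Kronecker curvature vanishes, and none of them is embedded. This settles the bending problem in the only case of dimension at least three that is not covered by Sacksteder's rigidity theorem. We also show that, apart from these examples, a compact $3$-manifold has at most two real analytic isometric immersions into $\mathbb{S}^{4}$ up to congruence, and that this bound is attained.
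\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Beez and Killing, a hypersurface of a space form $\mathbb{Q}_{c}^{n+1}$ can be deformed isometrically only where its shape operator has rank at most $2$. Sbrana and Cartan described the local possibilities, which depend on arbitrary functions; see \cite{DFT}. Compactness changes the picture. R. Sacksteder \cite{Sacksteder} proved in 1962 that a compact hypersurface which is not disconnected by its totally geodesic points is rigid, provided that $n\geq 3$ and $c\leq 0$, or $n\geq 4$ and $c>0$; see also \cite[Chapter 13]{DT}. His argument excludes bendings without any hypothesis on these points. For $n\geq 3$ this leaves a single case, that of hypersurfaces in $\mathbb{S}^{4}$, and there the theorem is false.

The counterexamples come from minimal hypersurfaces with vanishing Gauss-Kronecker curvature, which locally have an associated family \cite{DG}. The compact ones were studied by S.C. de Almeida and F.G.B. Brito \cite{AB}, and J. Ramanathan \cite{Ramanathan} showed that they are totally geodesic or polar maps of branched superminimal surfaces. A. Savas-Halilaj \cite{SH} extended their nullity foliation across the totally geodesic points by a local argument; see \cite{DKSV} for higher codimension. In all these works minimality is a hypothesis. To our knowledge, it has not been decided whether any other compact hypersurface of $\mathbb{S}^{4}$ can be bent. We prove that none can.

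Throughout, $M^{3}$ is a compact, connected, oriented Riemannian manifold without boundary, and smooth means $C^{\infty }$. Two immersions $f,\hat{f}:M^{3}\rightarrow \mathbb{S}^{4}$ are \textit{congruent} if $\hat{f}=R\circ f$ with $R\in O(5)$. A \textit{bending} of $f$ is a family of isometric immersions $f_{t}$, with $t$ in an interval and $f_{0}=f$, such that $f_{t}(x)$ is smooth in $(t,x)$. It is \textit{trivial} if all $f_{t}$ are congruent.

We call $f$ \textit{exceptional} if it is minimal, it is not totally geodesic, and the kernel of its shape operator contains a unit Killing field $T$ of $M^{3}$. The Gauss-Kronecker curvature is then zero. Conversely, a compact minimal hypersurface with zero Gauss-Kronecker curvature is totally geodesic or becomes exceptional on a cover with at most two sheets. Indeed, on such a cover the two harmonic functions of \cite[Lemma 5.1]{SH} are globally defined, hence constant, and \cite[(5.1), (5.2)]{SH} show that the unit nullity field is Killing. Thus the exceptional hypersurfaces are, up to coverings, the polar maps found by Ramanathan.

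\begin{theorem}\label{main}
An isometric immersion $f:M^{3}\rightarrow \mathbb{S}^{4}$ admits a non-trivial bending if and only if it is exceptional. In that case,
\begin{enumerate}
\item[$a)$] every isometric immersion of $M^{3}$ into $\mathbb{S}^{4}$ is congruent to $f\circ \varphi _{\vartheta }$ for some $\vartheta $, where $\varphi $ is the flow of $T$,
\item[$b)$] $f$ is not an embedding.
\end{enumerate}
\end{theorem}

In particular, a bending never changes the shape of the image. Together with Sacksteder's work, the theorem shows that \textit{no compact embedded hypersurface of dimension at least three in $\mathbb{Q}_{c}^{n+1}$ can be bent}. The corresponding assertion for smooth closed surfaces in $\mathbb{R}^{3}$ is the classical conjecture attributed to Euler.

Our second result concerns isolated deformations.

\begin{theorem}\label{second}
Let $f:M^{3}\rightarrow \mathbb{S}^{4}$ be an isometric immersion which is not exceptional.
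\begin{enumerate}
\item[$a)$] If $f$ is real analytic, then up to congruence $M^{3}$ has at most one other real analytic isometric immersion into $\mathbb{S}^{4}$.
\item[$b)$] If $f$ has no totally geodesic points, then up to congruence $M^{3}$ has at most one other smooth isometric immersion into $\mathbb{S}^{4}$. If in addition $f$ is an embedding, there is none.
\end{enumerate}
\end{theorem}

Example \ref{pair} shows that a second immersion does occur. We do not know whether a version of Theorem \ref{second} holds for smooth immersions with totally geodesic points.

The idea of comparing three immersions is taken from the work of H.B. Lawson and R. Tribuzy \cite{LT} on the Bonnet problem. Three immersions produce a holomorphic function with positive imaginary part on a space of nullity leaves. This space need not be compact, and the main difficulty is that, for a smooth hypersurface, nothing is known beforehand about its boundary. We overcome this with a pointwise inequality between the principal curvatures, followed by a weighted estimate in the manner of Carleman.

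Section 2 constructs the space of leaves. In Section 3 we derive the equations of the Gauss map on it. Section 4 contains the estimates near the totally geodesic points, which are used in Section 5 to show that the Gauss map is harmonic and superminimal. The two theorems are deduced in Section 6.

\section{The nullity distribution}

Let $f:M^{3}\rightarrow \mathbb{S}^{4}\subset \mathbb{R}^{5}$ be an isometric immersion with unit normal $\xi $ and shape operator $A$, so that $d\xi =-df\circ A$. We identify $A$ with the second fundamental form and write $|A|$ for its operator norm. By the Gauss equation, the adjugate $\adj A$ depends only on the metric. Hence so does the open set
\[
\Omega :=\{x\in M^{3}:\operatorname{rank}A(x)\geq 2\}.
\]
The metric also determines $\ker A$ where the rank is $2$, and $\pm A$ where the rank is $3$.

In Sections 2 to 5 we assume that there is a second isometric immersion $\hat{f}$ such that the open set $\mathcal{V}:=\{x:\hat{A}(x)\neq \pm A(x)\}$ is not empty. The first lemma is the completeness argument of D. Ferus \cite{Ferus}, applied to the pair.

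\begin{lemma}\label{complete}
The set $\mathcal{V}\cap \Omega $ is not empty, $A$ has rank $2$ on it, and it is foliated by complete geodesics tangent to $\ker A$. If $T$ is a local unit section of $\ker A$, the splitting tensor $S:=-\nabla T|_{T^{\perp }}$ has no real eigenvalue.
\end{lemma}

\begin{proof}
On $\mathcal{V}$, either both operators have rank $2$ and the same kernel, or both have rank at most $1$. Thus $\mathcal{D}:=\ker A\cap \ker \hat{A}$ has dimension $1$ or $2$. Let $\mathcal{V}_{0}\subset \mathcal{V}$ be the open set where this dimension is least. By the Codazzi equation, $\mathcal{D}$ is a totally geodesic distribution on $\mathcal{V}_{0}$.

Let $\gamma $ be a geodesic starting in $\mathcal{V}_{0}$ with unit tangent $T\in \mathcal{D}$. Extend $T$ to a local section of $\mathcal{D}$ and put $SX:=-(\nabla _{X}T)_{\mathcal{D}^{\perp }}$ for $X\in \mathcal{D}^{\perp }$. While $\gamma $ remains in $\mathcal{V}_{0}$, the Gauss and Codazzi equations give
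\begin{equation}\label{riccati}
\nabla _{T}S=S^{2}+I,\qquad \nabla _{T}A=AS,\qquad \nabla _{T}\hat{A}=\hat{A}S
\end{equation}
on $\mathcal{D}^{\perp }$. In a parallel frame it follows that
\begin{equation}\label{transport}
A(t)\sigma (t)=A(0),\qquad \hat{A}(t)\sigma (t)=\hat{A}(0),\qquad \sigma (t):=\cos t\,I-\sin t\,S(0).
\end{equation}
These identities would persist at a first exit time from $\mathcal{V}_{0}$. They would show that $\sigma $ is invertible there, that $\hat{A}\neq \pm A$, and that $\dim \mathcal{D}$ is unchanged. So $\gamma $ never leaves $\mathcal{V}_{0}$, and $\sigma (t)$ is invertible for all $t$.

Therefore $S$ has no real eigenvalue, which forces $\dim \mathcal{D}=1$. Since $AS$ is symmetric, the kernel of $A|_{T^{\perp }}$ is $S$-invariant. Hence $A|_{T^{\perp }}$ is zero or invertible, and the same holds for $\hat{A}$. They are not both zero, so $\mathcal{V}_{0}=\mathcal{V}\cap \Omega $.
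\end{proof}

We shall use the similarity principle: a smooth function with $|\zeta _{\bar{z}}|\leq C|\zeta |$ is locally the product of a holomorphic function and a continuous function without zeros.

\begin{lemma}\label{bundle}
There is a connected component $U$ of $\Omega $ which meets $\mathcal{V}$ and on which $\ker A$ is spanned by a complete unit geodesic field $T$. The splitting tensor has no real eigenvalue on $U$. The flow of $T$ makes $U$ a principal circle bundle $\pi :U\rightarrow L$ over a connected surface.
\end{lemma}

\begin{proof}
Let $x\in \Omega \cap \partial \mathcal{V}_{0}$, and choose the signs so that $\hat{A}(x)=A(x)$. Then $0$ is a simple eigenvalue of $A(x)$. Extend its unit eigenvector to a smooth unit eigenvector field $T$, and put $S=-\nabla T|_{T^{\perp }}$. By continuity, \eqref{transport} holds along the geodesic with initial vector $T(x)$. So this geodesic stays in $\Omega $, it is tangent to $\ker A$, and $S(x)$ has no real eigenvalue. Let $Z$ be a complex eigenvector field of $S$ near $x$.

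Near $x$, the Codazzi tensor $B:=\hat{A}-A$ vanishes exactly outside $\mathcal{V}_{0}$. Hence $BT=0$ and $BS$ is symmetric on a whole neighborhood of $x$. The latter means that $B(Z,\bar{Z})=0$, so $B$ is determined by $\zeta :=B(Z,Z)$. The equations
\[
(\nabla _{T}B)(Z,Z)=(\nabla _{Z}B)(T,Z),\qquad (\nabla _{\bar{Z}}B)(Z,Z)=(\nabla _{Z}B)(\bar{Z},Z)
\]
give $|T\zeta |+|\bar{Z}\zeta |\leq C|\zeta |$. Thus the zero set of $\zeta $ is invariant under the flow of $T$. On a transversal disc, the projection of $\bar{Z}$ along $T$ is a Cauchy-Riemann operator, and $\zeta $ is not identically zero. By the similarity principle, the complement of $\mathcal{V}_{0}$ near $x$ is a single arc.

It follows that $\overline{\mathcal{V}}_{0}\cap \Omega $ is open and closed in $\Omega $. Let $U$ be one of its components. The symmetric operators $B$ on $T^{\perp }$ with $BS$ symmetric form a plane, spanned by $A$ and $AS$. So $\hat{A}=aA+bAS$, and $b\neq 0$ on $\mathcal{V}_{0}$ by the Gauss equation. The condition $b>0$ fixes the sign of $T$, and this choice extends across the arcs.

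The orbits of the flow $\varphi $ of $T$ are mapped onto great circles, so $f\circ \varphi _{2\pi }=f$. The fibres of $f$ are finite, so every orbit has a period in $2\pi \mathbb{N}$. Since $f$ is locally injective, the fixed set of each $\varphi _{2\pi m}$ is open and closed in $U$. Hence all orbits have the same least period.
\end{proof}

Let $\mu $ be the eigenvalue of $S$ with $\im \mu >0$. The differential of the flow is $\sigma (t)$, and $S(t)=-\sigma ^{\prime }(t)\sigma (t)^{-1}$. So the flow preserves the eigenline of $\mu $. Declaring this line to be of type $(1,0)$ makes $L$ a Riemann surface.

\section{Gauss parametrization}

The normal $\xi $ is constant along the leaves, so $\xi =g\circ \pi $ for an immersion $g:L\rightarrow \mathbb{S}^{4}$. The tangent plane of $g$ is $df(T^{\perp })$, and $f$ maps each leaf onto the unit circle of the normal plane of $g$. This is the Gauss parametrization of \cite{DG}.

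Extend $\langle \ ,\ \rangle $ complex bilinearly and let $|\cdot |$ be the Hermitian norm of vectors. In a holomorphic coordinate $z$, with area element $d^{2}z$, set
\[
v:=g_{z},\qquad E:=|v|^{2},\qquad \phi :=\langle v,v\rangle ,\qquad F:=|v\wedge \bar{v}|=\sqrt{E^{2}-|\phi |^{2}}.
\]
Let $h$ be the component of $g_{zz}$ in the normal plane, and put $\ell :=\langle h,f\rangle $.

Differentiating $\langle f,v\rangle =0$ gives $A=2\re (\ell \,dz^{2})+2\langle g_{z\bar{z}},f\rangle |dz|^{2}$. The last term vanishes because $AS$ is symmetric. Therefore
\begin{equation}\label{laplace}
g_{z\bar{z}}=\Gamma g_{z}+\bar{\Gamma}g_{\bar{z}}-Eg
\end{equation}
for a globally defined form $\Gamma \,d\bar{z}$. Moreover, $\ell $ has no zeros and $\langle df,v\rangle =-\ell \,dz$. Identifying tangent vectors with their images under $df$, we obtain
\begin{equation}\label{shape}
A=2\re (\ell \,dz^{2})=2\re \frac{v\otimes v}{\ell },\qquad \tr A=2\re \frac{\phi }{\ell },\qquad \lambda :=\sqrt{-\det A|_{T^{\perp }}}=\frac{F}{|\ell |}.
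\end{equation}
Along a leaf $v$ is constant, so $\mu =-\ell ^{\prime }/\ell $ by \eqref{riccati}. The function $\ell $ describes an ellipse. With a suitable origin of the arc length $t$,
\begin{equation}\label{ellipse}
\ell (t)=e^{i\alpha }(p\cos t-iq\sin t),\qquad 0<p\leq q.
\end{equation}
In particular,
\[
W:=|\det (g,g_{z},g_{\bar{z}},g_{zz},g_{\bar{z}\bar{z}})|=2pqF>0.
\]
The functions
\[
\rho :=\frac{E}{p},\qquad k:=\frac{q}{p},\qquad u:=\log E-\frac{1}{3}\log W
\]
do not depend on the coordinate. They are continuous on $L$, and $u$ is smooth. From \eqref{shape} and \eqref{ellipse},
\begin{equation}\label{bounds}
|A|\leq 2\rho ,\qquad \lambda \leq \rho ,\qquad |\mu |\leq k,\qquad \im \mu \geq 1/k.
\end{equation}

\begin{lemma}\label{bochner}
Let $X:=\bar{\Gamma}\bar{\phi}/E$, so that $X\,d\bar{z}$ is globally defined and $|X|\leq |\Gamma |$. Then,
\begin{align}
(\log W)_{z\bar{z}}&\leq 4\re \Gamma _{z}+|\Gamma |^{2}-E, \label{logW}\\
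(\log E)_{z\bar{z}}&\geq 2\re (\Gamma _{z}+X_{z})-|\Gamma |^{2}+|h|^{2}/E-E. \label{logE}
\end{align}
\end{lemma}

\begin{proof}
Write $g_{zzz}\equiv b_{1}g_{zz}+b_{2}g_{\bar{z}\bar{z}}$ modulo $g,g_{z},g_{\bar{z}}$. From \eqref{laplace},
\[
g_{zz\bar{z}}\equiv \Gamma g_{zz}+(\Gamma _{z}+|\Gamma |^{2}-E)g_{z}\quad \text{modulo }g,g_{\bar{z}}.
\]
Differentiation of the determinant gives $(\log W)_{z}=b_{1}+2\bar{\Gamma}$. Computing the coefficient of $g_{zz}$ in $g_{zzz\bar{z}}$ from each of the two congruences, we find
\[
(b_{1})_{\bar{z}}+b_{1}\Gamma +|b_{2}|^{2}=2\Gamma _{z}+b_{1}\Gamma +|\Gamma |^{2}-E.
\]
This proves \eqref{logW}.

Let $D$ be the connection of $g^{\ast }T\mathbb{S}^{4}\otimes \mathbb{C}$. By \eqref{laplace}, $D_{\bar{z}}v=(\Gamma +X)v+P_{1}$ and $D_{z}v=\beta v+P_{2}$, where $P_{1},P_{2}$ are Hermitian orthogonal to $v$, $|P_{1}|^{2}\leq |\Gamma |^{2}E$ and $|P_{2}|\geq |h|$. We have $(\log E)_{z}=\beta +\bar{\Gamma}+\bar{X}$. The curvature of the sphere gives
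\[
E^{2}-|\phi |^{2}=\langle [D_{z},D_{\bar{z}}]v,\bar{v}\rangle =(\Gamma _{z}+X_{z}-\beta _{\bar{z}})E-|P_{1}|^{2}+|P_{2}|^{2}.
\]
Eliminating $\beta _{\bar{z}}$ yields \eqref{logE}.
\end{proof}

Consider now any isometric immersion $\tilde{f}:M^{3}\rightarrow \mathbb{S}^{4}$. On $U$ its shape operator has the same kernel and the same adjugate as $A$, and $\nabla _{T}\tilde{A}=\tilde{A}S$ is symmetric. Hence
\begin{equation}\label{phase}
\tilde{A}=2\re (\zeta \ell \,dz^{2})
\end{equation}
for a smooth function $\zeta :L\rightarrow \mathbb{S}^{1}$, which we call the \textit{phase} of $\tilde{f}$. The next lemma is a global form of the Sbrana-Cartan theory of hypersurfaces of complex type; compare \cite{DFT}.

\begin{lemma}\label{tau}
Assume that there are phases $\zeta _{1},\zeta _{2}$ such that the functions $1,\zeta _{1}^{2},\zeta _{2}^{2}$ are distinct. Then there is a holomorphic function $\tau $ on $L$, with $y:=\im \tau >0$, such that
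\begin{equation}\label{gamma}
\Gamma =-\tfrac{1}{2}(\log y)_{\bar{z}},\qquad \Gamma _{z}=2|\Gamma |^{2},\qquad u_{z\bar{z}}\geq 2\re X_{z}-E.
\end{equation}
Every phase other than $\pm 1$ has the form $\pm (\bar{\tau}-s)/|\tau -s|$ with a constant $s\in \mathbb{R}$.
\end{lemma}

\begin{proof}
We have $df\circ \tilde{A}=-(\zeta v\,dz+\bar{\zeta}\bar{v}\,d\bar{z})$. By the Codazzi equation, the exterior derivative of this form is normal to $df(TM^{3})$. Its component along $v$ gives $\zeta _{\bar{z}}=\Gamma (\bar{\zeta}-\zeta )$, that is,
\[
(1-\zeta ^{2})_{\bar{z}}=-2\Gamma (1-\zeta ^{2}).
\]
By the similarity principle, $1-\zeta ^{2}$ vanishes identically or has isolated zeros of positive winding number. Such zeros are impossible, since $\re (1-\zeta ^{2})\geq 0$.

Thus, for a phase other than $\pm 1$, the function $w:=1/(1-\zeta ^{2})$ is smooth, $\re w=1/2$ and $w_{\bar{z}}=2\Gamma w$. The difference $w_{2}-w_{1}$ is a purely imaginary solution of the last equation, so it has no zeros either. After interchanging the indices if necessary, $w_{2}-w_{1}=i/(2y)$ with $y>0$. This gives the formula for $\Gamma $. Each function $2iyw$ is now holomorphic with imaginary part $y$. Put $\tau :=2iyw_{1}$. Then $2iyw=\tau -s$ for a real constant $s$, and so $\zeta ^{2}=(\bar{\tau}-s)/(\tau -s)$.

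Since $y$ is harmonic, $\Gamma _{z}=2|\Gamma |^{2}$. The inequality for $u$ follows from Lemma \ref{bochner}, because the terms in $|\Gamma |^{2}$ cancel.
\end{proof}

\begin{example}\label{pair}
We apply to Cartan's hypersurface the classical projective invariance of infinitesimal bendings. Regard $\mathbb{R}^{5}$ as the space of trace-free symmetric $3\times 3$ matrices. For a frame $(e_{1},e_{2},e_{3})\in SO(3)$, define real matrices $f,f^{\ast }$ by
\[
f+if^{\ast }:=\tfrac{1}{\sqrt{2}}(e_{1}+ie_{2})(e_{1}+ie_{2})^{\top }.
\]
The map $f$ covers Cartan's minimal hypersurface. Since $e_{1}+ie_{2}$ is isotropic, $\langle f,f^{\ast }\rangle $ and the quadratic form $\langle df,df^{\ast }\rangle $ vanish. For $P\in GL(5,\mathbb{R})$, the maps
\[
G_{\pm }:=Pf\pm \varepsilon (P^{\top })^{-1}f^{\ast }
\]
therefore satisfy $|G_{+}|=|G_{-}|$ and $\langle dG_{+},dG_{+}\rangle =\langle dG_{-},dG_{-}\rangle $. For small $\varepsilon >0$, the maps $f_{\pm }:=G_{\pm }/|G_{\pm }|$ are analytic immersions without totally geodesic points, and they induce the same metric.

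The involution $(e_{1},e_{2},e_{3})\mapsto (e_{1},-e_{2},-e_{3})$ interchanges $G_{+}$ and $G_{-}$. So a congruence $R$ would interchange them too. Then $R$ would fix $Pf$ and reverse $(P^{\top })^{-1}f^{\ast }$, although the values of either map span $\mathbb{R}^{5}$. Hence $f_{+}$ and $f_{-}$ are not congruent. Finally, $P$ multiplies the second fundamental form of $f$ at a given point by a scalar, while it can change the metric there arbitrarily. So we can choose $P$, and then $\varepsilon $, such that $f_{\pm }$ are not minimal.
\end{example}

\section{The totally geodesic points}

In this section we study the degeneration of $f$ at $\partial U$. The letters $c,C$ denote positive constants which are independent of the point of $U$ and may change from line to line.

\begin{lemma}\label{fourier}
For every integer $n\geq 0$, the function $\rho k^{n}$ is bounded on $L$. Every leaf contains a point where $|A|\geq \rho /k$.
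\end{lemma}

\begin{proof}
Put $r:=(q-p)/(q+p)$. By \eqref{shape} and \eqref{ellipse}, along a leaf,
\begin{equation}\label{series}
A(t)=2\re \sum_{j\geq 0}\frac{2r^{j}e^{-i\alpha }}{p+q}\,e^{i(2j+1)t}\,v\otimes v.
\end{equation}
The Fourier coefficient of frequency $2j+1$ has norm $\rho (1-r)r^{j}$. Each covariant derivative of $A$ is bounded on $M^{3}$, so $\rho \sum_{j}(2j+1)^{n}(1-r)r^{j}\leq C_{n}$. The weights $(1-r)r^{j}$ have sum $1$, and the mean of $2j+1$ with respect to them is $(1+r)/(1-r)=k$. Jensen's inequality gives the first assertion. The second holds because $\rho (1-r)\geq \rho /k$.
\end{proof}

The following estimate is the central one. We need its exponent to be smaller than $3$.

\begin{proposition}\label{key}
On $U$ we have $\lambda \geq c|A|^{5/2}$. In particular, $A=0$ on $\partial U$.
\end{proposition}

\begin{proof}
Fix $x_{0}\in U$ and put $\delta :=|A(x_{0})|$ and $a:=\varepsilon \delta ^{5/4}$, where $\varepsilon >0$ is a small constant independent of $x_{0}$. Let $\gamma (r)$, $|r|\leq a$, be a unit speed geodesic such that $\gamma (0)=x_{0}$ and $\gamma ^{\prime }(0)$ is an eigenvector with eigenvalue $\pm \delta $. We use a parallel frame along $\gamma $. Since $\delta $ is bounded, we may assume $|A(r)-A(0)|\leq \delta /100$. Where $\gamma (r)\in U$, set $m:=\lambda |T^{\prime }|$.

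\textit{Step 1. If $\gamma (r)\in U$ and $\lambda \leq a$ there, then $m\geq a$.} Put $\eta :=\lambda /|A|$. By Lemma \ref{fourier} and \eqref{bounds}, $k\leq C\delta ^{-1/8}$. So $(k^{2}+1)\eta \leq C\varepsilon \leq 1/5$. Let $e_{1},e_{2}\in T^{\perp }$ be unit eigenvectors of $A$ with eigenvalues $\pm |A|$ and $\mp \eta ^{2}|A|$. From $|A\gamma ^{\prime }|\geq 0.99\,\delta $ we get $|\langle \gamma ^{\prime },e_{1}\rangle |\geq 0.9$.

Write $S_{ij}:=\langle Se_{j},e_{i}\rangle $. The symmetry of $AS$ means $S_{12}=-\eta ^{2}S_{21}$, whence
\[
(\im \mu )^{2}=\eta ^{2}S_{21}^{2}-\tfrac{1}{4}(S_{11}-S_{22})^{2}.
\]
In view of \eqref{bounds},
\[
\eta |S_{21}|\geq 1/k,\qquad |S_{22}|\leq k+\eta |S_{21}|\leq (k^{2}+1)\eta |S_{21}|\leq |S_{21}|/5.
\]
Thus $|T^{\prime }|\geq |\langle T^{\prime },e_{2}\rangle |\geq |S_{21}|/2$, and $m\geq |A|/(2k)\geq c\delta ^{9/8}\geq a$ for small $\varepsilon $. This fixes $\varepsilon $.

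\textit{Step 2. The geodesic $\gamma $ lies in $U$.} The tensor $Q:=-\adj A$ is smooth on $M^{3}$, so its derivatives along $\gamma $ are uniformly bounded. On $U$ it equals $Y\otimes Y$, where $Y:=\lambda T$. At a parameter $r$ with $\gamma (r)\in U$ and $m(r)>0$, take the fixed vector $e:=T^{\prime }(r)/|T^{\prime }(r)|$ and define $\psi _{r}(s):=Q(r+s)(e,e)$. Then
\begin{equation}\label{taylor}
\psi _{r}(s)=m^{2}s^{2}+m\langle Y^{\prime \prime },e\rangle s^{3}+O(s^{4}).
\end{equation}
The two coefficients, which are evaluated at $r$, and the constant in the remainder are uniformly bounded. Since $\lambda m=|Y\wedge Y^{\prime }|$ and $(Y\wedge Y^{\prime })^{\prime }=Y\wedge Y^{\prime \prime }$,
\begin{equation}\label{wronskian}
(\log (\lambda m))^{\prime }=\langle Y^{\prime \prime },e\rangle /m.
\end{equation}
Suppose that $\gamma $ leaves $U$. As $U$ is a component of $\Omega $, we have $\lambda \rightarrow 0$ at the first exit, and so $\lambda m\rightarrow 0$. But $m\geq a$ just before the exit, so the right side of \eqref{wronskian} is bounded by $C/a^{2}$. This is a contradiction.

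\textit{Step 3.} By Step 2, $Q\geq 0$ on $[-a,a]$. We must show $\lambda (0)\geq ca^{2}$, and may assume $\lambda (0)\leq a/2$. Since $\lambda ^{2}=\tr Q$,
\[
\lambda (r)^{2}+\lambda (-r)^{2}\leq 2\lambda (0)^{2}+Cr^{2}.
\]
Hence $\lambda \leq a$, and so $m\geq a$, for $|r|\leq c_{0}a$, where $c_{0}\leq 1/2$ is a small constant. For such $r$, the inequalities $\psi _{r}(\pm a/2)\geq 0$ and \eqref{taylor} give $|\langle Y^{\prime \prime },e\rangle |\leq Cm/a$. Integration of \eqref{wronskian} now yields
\[
a\lambda (r)\leq \lambda (r)m(r)\leq C\lambda (0)m(0),\qquad |r|\leq c_{0}a.
\]
On the other hand, for $r=c_{0}a$ and $c_{0}$ small,
\[
\lambda (r)^{2}+\lambda (-r)^{2}\geq \psi _{0}(r)+\psi _{0}(-r)\geq 2m(0)^{2}r^{2}-Cr^{4}\geq m(0)^{2}r^{2}.
\]
Combining the two estimates and cancelling $m(0)$, we obtain $\lambda (0)\geq ca^{2}=c\varepsilon ^{2}\delta ^{5/2}$. The last assertion follows because $\lambda \rightarrow 0$ at $\partial U$.
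\end{proof}

\begin{lemma}\label{ends}
The following hold.
\begin{enumerate}
\item[$a)$] The sets $\{\rho \geq \delta \}\subset L$, $\delta >0$, are compact, and $e^{3u}\leq C\rho ^{1/4}$.
\item[$b)$] For $0<\delta <1$ there is $\chi \in C_{c}^{\infty }(L)$ which equals $1$ on $\{\rho \geq \delta \}$ and satisfies $\int_{L}|\chi _{z}|^{2}d^{2}z\leq C\delta ^{-84}$.
\item[$c)$] The compact set $\mathcal{Z}:=\xi (\{A=0\})$ projects to a null set on each coordinate axis. For every open neighborhood $O$ of $\mathcal{Z}$, the set $g^{-1}(\mathbb{S}^{4}-O)$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
$a)$ On a leaf, $\lambda $ varies between $F/q$ and $F/p$. Lemma \ref{fourier} and Proposition \ref{key} give $F/p\geq c(\rho /k)^{5/2}$. Using Lemma \ref{fourier} again, we find
\[
\lambda \geq c\rho ^{5/2}k^{-7/2}\geq c\rho ^{3},\qquad e^{3u}=\frac{\rho ^{3}p}{2kF}\leq C\rho ^{1/2}k^{3/2}\leq C\rho ^{1/4}.
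\]
The first inequality proves the compactness, since the sets $\{x\in U:\lambda (x)\geq \delta \}$ are closed in $M^{3}$.

$b)$ Let $\Lambda $ be the mean of $\lambda ^{2}$ along the leaves, so that $c_{1}\rho ^{6}\leq \Lambda \leq \rho ^{2}$ for some $c_{1}>0$. On $U$, it is the composition of $T$ with a smooth function on the unit tangent bundle of $M^{3}$, namely the mean of $\tr Q$ along geodesics of length $2\pi $. Hence $|d\Lambda |\leq C(1+|S|)$. On $T^{\perp }$ we have $|A^{-1}|\leq C\lambda ^{-2}$ and $S=A^{-1}\nabla _{T}A$, and the lift of $\partial _{z}$ is $-A^{-1}v$. Therefore
\[
|\Lambda _{z}|^{2}\leq C\lambda ^{-8}E\leq C\rho ^{-24}E.
\]
The form $E\,dz\wedge d\bar{z}$ has norm $EF/|\ell |^{2}\leq \rho ^{2}$ on $U$. Since $U$ has finite volume, $\int_{L}E\,d^{2}z<\infty $. Now take $\chi :=\chi _{0}(\Lambda /(c_{1}\delta ^{6}))$, where $\chi _{0}$ is smooth, vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty )$. On its support $\rho \geq c\delta ^{3}$, and so $|\chi _{z}|^{2}\leq C\delta ^{-12}\delta ^{-72}E$.

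$c)$ Apply Sard's theorem to the coordinate functions of $\xi $, and recall that $\xi (\partial U)\subset \mathcal{Z}$.
\end{proof}

\section{Harmonic Gauss maps}

In this section we assume the hypothesis of Lemma \ref{tau}. By \eqref{laplace} and \eqref{gamma}, $g$ is harmonic precisely when $\tau $ is constant.

\begin{proposition}\label{constant}
Suppose that there is a non-empty open interval $\mathcal{I}\subset \mathbb{R}$ such that, for every $n$,
\begin{equation}\label{decay}
\rho \leq C_{n}y^{n}\quad \text{wherever }\re \tau \in \mathcal{I}.
\end{equation}
Then $\tau $ is constant.
\end{proposition}

\begin{proof}
Suppose not. Then $|\Gamma |=|\tau _{z}|/(4y)$ has isolated zeros. Consider the measure $d\nu :=|\Gamma |^{2}d^{2}z$. Multiply $\Gamma _{z}=2|\Gamma |^{2}$ by $\chi ^{2}$, integrate by parts and use the Cauchy-Schwarz inequality. This gives $\int \chi ^{2}d\nu \leq \int |\chi _{z}|^{2}d^{2}z$ for $\chi \in C_{c}^{\infty }(L)$. By Lemma \ref{ends}$(b)$,
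\begin{equation}\label{growth}
\nu (\{\rho \geq \delta \})\leq C\delta ^{-84}.
\end{equation}

We first compensate the term $-E$ in \eqref{gamma}. By Lemma \ref{ends}$(c)$, the set $\mathcal{Z}^{\prime }:=\mathcal{Z}\cup g(\{\Gamma =0\})$ is compact and has null projections. So it is totally disconnected, and it splits into finitely many disjoint compact pieces of small diameter. Using a multiple of a squared distance near each piece, we find $\psi \in C^{\infty }(\mathbb{S}^{4})$ with $\nabla ^{2}\psi \geq 2\langle \ ,\ \rangle $ on an open neighborhood $O$ of $\mathcal{Z}^{\prime }$. On $g^{-1}(O)$, equation \eqref{laplace} gives
\[
(\psi \circ g)_{z\bar{z}}\geq 2E-C|\Gamma |\sqrt{E}\geq E-C|\Gamma |^{2}.
\]
The complement of $g^{-1}(O)$ is compact and $\Gamma $ has no zeros on it. Hence $(\psi \circ g)_{z\bar{z}}\geq E-C|\Gamma |^{2}$ on all of $L$, with a larger constant. Also $(-\log y)_{z\bar{z}}=4|\Gamma |^{2}$. Thus, for every sufficiently large $K$, the function $V:=u+\psi \circ g-K\log y$ satisfies
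\begin{equation}\label{sub}
V_{z\bar{z}}\geq 2\re X_{z}+K|\Gamma |^{2}.
\end{equation}

Choose a round disc in $\mathbb{C}$ which meets $\tau (L)$ and whose boundary passes through two points of $\mathcal{I}$. Let $\Delta $ be its part in the upper half-plane. Let $\omega $ be the bounded harmonic function on $\Delta $ with boundary values $1$ on the real segment and $0$ on the circular arc. Fix a compact disc $B\subset \tau ^{-1}(\Delta )$, put $\omega _{0}:=\min_{B}\omega \circ \tau >0$, and fix $K$ so that \eqref{sub} holds and $K\omega _{0}>24\cdot 84$.

Points of $\overline{\Delta }$ close to the real axis have real part in $\mathcal{I}$. So Lemma \ref{ends}$(a)$ and \eqref{decay} give
\[
V\leq C_{K}+\tfrac{1}{24}\log \rho \quad \text{on }\tau ^{-1}(\overline{\Delta }).
\]
Take $t_{0}\geq C_{K}$ larger than the supremum of $V$ on this set. For $n\geq 1$, define $V_{n}:=V+n\,\omega \circ \tau $ on $\tau ^{-1}(\overline{\Delta })$. The set $\{V_{n}\geq t_{0}\}$ is closed, lies in $\{\rho \geq e^{-24n}\}$, and avoids the preimage of the circular arc. It is therefore a compact subset of $\tau ^{-1}(\Delta )$, where $V_{n}$ satisfies \eqref{sub}.

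For $t\geq t_{0}$, multiply that inequality by $(V_{n}-t)_{+}$ and integrate by parts. Writing $H(t):=\int (V_{n}-t)_{+}d\nu $, we obtain
\[
KH(t)\leq \int_{\{V_{n}>t\}}\left( 2|X||(V_{n})_{z}|-|(V_{n})_{z}|^{2}\right) d^{2}z\leq \nu (\{V_{n}>t\}).
\]
The right side equals $-H^{\prime }(t)$ almost everywhere. At $t_{0}$ it is at most $Ce^{24\cdot 84\,n}$, by \eqref{growth}. Consequently,
\[
H(t)\leq Ce^{24\cdot 84\,n-K(t-t_{0})},\qquad t\geq t_{0},
\]
with $C$ independent of $n$. For large $n$ we may take $t=n\omega _{0}+\min_{B}V-1$. Then $H(t)\geq \nu (B)>0$, while the upper bound tends to zero as $n\rightarrow \infty $. This is a contradiction.
\end{proof}

\begin{proposition}\label{minimal}
If $\tau $ is constant, then $f$ is exceptional, and every isometric immersion of $M^{3}$ into $\mathbb{S}^{4}$ is congruent to some $f\circ \varphi _{\vartheta }$.
\end{proposition}

\begin{proof}
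We have $\Gamma =0$, all phases are constant, and $\phi \,dz^{2}$ is holomorphic by \eqref{laplace}. The function $|\phi |^{3}/W$ is globally defined and at most $e^{3u}$. If it were not identically zero, it would attain a positive maximum, by Lemma \ref{ends}$(a)$. But its logarithm is strictly subharmonic there, by \eqref{logW}. So $\phi =0$. By \eqref{shape} and \eqref{phase}, every isometric immersion is minimal on $U$.

Let $A_{U}$ equal $A$ on $U$ and $0$ elsewhere. It is Lipschitz, by Proposition \ref{key}. It is trace-free and satisfies the Codazzi equation almost everywhere, hence it is also divergence-free. Commuting derivatives in the sense of distributions shows that $\nabla ^{\ast }\nabla A_{U}$ is a linear expression in $A_{U}$ with smooth coefficients. By elliptic regularity and Aronszajn's unique continuation theorem \cite{Aronszajn}, $A_{U}$ cannot vanish on an open set. Thus $U$ is dense. All isometric immersions are therefore minimal on $M^{3}$, and they and the metric are real analytic.

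Since $\phi =0$, we have $\Phi :=\langle h,h\rangle =\langle g_{zz},g_{zz}\rangle $, and $\Phi \,dz^{4}$ is holomorphic by \eqref{laplace}. Fix $\varepsilon >0$ with $\varepsilon \sup \rho ^{2}<1$, and consider
\[
\Psi :=\frac{|\Phi |E}{W}e^{\varepsilon u}=\frac{q^{2}-p^{2}}{2pq}e^{\varepsilon u}\leq Ck\rho ^{\varepsilon /12}\leq C\rho ^{\varepsilon /24}.
\]
Where $\Psi >0$, Lemma \ref{bochner} gives
\[
(\log \Psi )_{z\bar{z}}\geq |h|^{2}/E-\varepsilon E\geq (\rho ^{-2}-\varepsilon )E>0.
\]
As before, $\Psi =0$. So $g$ is superminimal, $p=q$, and $\mu =i$. The form $dz$ is isotropic on $U$, because $\phi =0$. Hence $S$ is a rotation by a right angle, and $T$ is a Killing field on $U$.

Since the phase of $\hat{f}$ is constant, $\hat{A}=aA+b\nabla _{T}A$ with constants $a$ and $b\neq 0$. By a theorem of Nomizu \cite{Nomizu}, a germ of a Killing field on a simply connected analytic Riemannian manifold extends globally. Extend a germ of $T$ to the universal cover of $M^{3}$. The identities $|T|=1$, $AT=0$ and $\hat{A}=aA+b\nabla _{T}A$ persist, and they determine $T$ over the dense set $U$. So the extension descends to $M^{3}$, and $f$ is exceptional.

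Finally, $\ell (t+\vartheta )=e^{-i\vartheta }\ell (t)$ by \eqref{ellipse}. So $f\circ \varphi _{\vartheta }$ is an isometric immersion with phase $e^{-i\vartheta }$. Two immersions with the same phase have the same shape operator on $U$, hence on $M^{3}$, and are congruent.
\end{proof}

\section{Proofs of theorems}

We need a theorem of W. Hantzsche \cite{Hantzsche}: if $M^{3}$ embeds in $\mathbb{S}^{4}$, the torsion subgroup of $H_{1}(M^{3};\mathbb{Z})$ has the form $G\oplus G$. For a principal circle bundle with Euler number $e\neq 0$ over a compact oriented surface, this subgroup is cyclic of order $|e|$. Such a bundle therefore does not embed when $|e|\geq 2$.

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is exceptional, then $f\circ \varphi _{\vartheta }$ is a bending. Where $A\neq 0$, we have $S^{2}=-I$ and $\mathcal{L}_{T}A=-AS\neq 0$, by \eqref{riccati} and the Killing property. So this bending is non-trivial.

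Conversely, let $f_{t}$ be a non-trivial bending. At some point $A_{t}$ is not constant in $t$, and by continuity it takes a value other than $\pm A_{0}$. Thus Section 2 applies. At a fixed point of $L$, the phase $\zeta _{t}$ of $f_{t}$ is a smooth non-constant function of $t$. Choose a compact interval on which $\zeta _{t}^{2}\neq 1$ and $\partial _{t}\zeta _{t}\neq 0$ at this point. Lemma \ref{tau} applies, and on this interval
\[
\zeta _{t}=\pm \frac{\bar{\tau}-s(t)}{|\tau -s(t)|},
\]
where $s$ is smooth and $s^{\prime }\neq 0$. We take $s$ as the parameter, and let $\mathcal{I}$ be the interior of its range.

Each derivative $\partial _{s}^{n}A_{s}$ is bounded on $\mathcal{I}\times M^{3}$. By \eqref{phase} and \eqref{series}, the Fourier coefficient of frequency $1$ of $A_{s}$ along a leaf is $\zeta _{s}$ times that of $A$, whose norm is at least $\rho /k$. Hence
\[
|\partial _{s}^{n}\zeta _{s}|\,\rho /k\leq C_{n},\qquad s\in \mathcal{I}.
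\]
Now $\zeta _{s}=\mp (x+i)/\sqrt{1+x^{2}}$ with $x=(s-\re \tau )/y$, and no Taylor coefficient of this function of $x$ at $0$ vanishes. Where $\re \tau \in \mathcal{I}$, we put $s=\re \tau $ and obtain $\rho /k\leq C_{n}y^{n}$. Since $\rho k$ is bounded, \eqref{decay} follows. Propositions \ref{constant} and \ref{minimal} show that $f$ is exceptional and prove $a)$.

Suppose that $f$ is an embedding. Then every orbit of $T$ has length $2\pi $, and $M^{3}$ is a principal circle bundle over a compact oriented surface. The form $\theta $ dual to $T$ is a connection form, and $\theta \wedge d\theta $ is $\pm 2$ times the volume form. Thus $\operatorname{Vol}(M^{3})=2\pi ^{2}|e|$. By the monotonicity formula, a compact minimal hypersurface of $\mathbb{S}^{4}$ which is not totally geodesic has volume larger than $2\pi ^{2}$. So $|e|\geq 2$, contrary to Hantzsche's theorem. This proves $b)$.
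\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
$a)$ Suppose that $f,f_{1},f_{2}$ are analytic and pairwise non-congruent. On an open dense set, no two of their shape operators agree up to sign. So Section 2 and Lemma \ref{tau} apply. By Proposition \ref{minimal}, $\tau $ is not constant.

The set $U$ is a component of a semianalytic set. By \eqref{phase}, $\tr \adj (A+A_{j})=-2\lambda ^{2}(1+\re \zeta _{j})$, and $\im \zeta _{j}$ has constant sign. Thus $\tau \circ \pi $ is a globally subanalytic map on $U$. Such a map has a globally subanalytic section over its image, and by cell decomposition this section is continuous outside a globally subanalytic set of dimension at most $1$; see \cite{DM}. Consequently, there is an open upper half-disc $\Delta $, centered on the real axis, which either misses $\tau (L)$ or carries a continuous section of $\tau $.

In the first case \eqref{decay} holds on a small interval, because $\rho $ is bounded. This contradicts Proposition \ref{constant}.

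In the second case, $\tau =x+iy$ identifies an open subset of $L$ with $\Delta $, and \eqref{laplace} becomes
\begin{equation}\label{axial}
g_{xx}+g_{yy}+g_{y}/y=-(|g_{x}|^{2}+|g_{y}|^{2})g.
\end{equation}
As $y\rightarrow 0$ we leave every compact subset of $L$. By Lemma \ref{ends}$(c)$, the cluster set of $g$ at a point of the diameter lies in $\mathcal{Z}$. It is connected, while $\mathcal{Z}$ is totally disconnected. So $g$ extends continuously to the diameter and is constant there.

Rotating $\Delta $ about the diameter, we obtain a continuous map from a ball of $\mathbb{R}^{3}$ into $\mathbb{S}^{4}$. By \eqref{axial} it is harmonic off the axis. According to M. Meier \cite{Meier}, a continuous map which is harmonic outside a closed set of zero $2$-capacity, such as a line in $\mathbb{R}^{3}$, is harmonic everywhere; see also \cite[Theorem 2.2]{SH}. Our map is therefore real analytic. It is not constant, since $g$ is an immersion. Its first non-constant homogeneous Taylor term at the center is harmonic, rotationally symmetric, and zero on the axis. This is impossible, because a non-zero zonal harmonic does not vanish at the poles.

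$b)$ Let $f_{1}$ be an isometric immersion which is not congruent to $f$. If $A_{1}=\pm A$ at every point, the sign would be constant, since $A$ has no zeros. So Section 2 applies. By Proposition \ref{key}, $\partial U$ is empty. Hence $U=M^{3}$ and $L$ is compact. A third congruence class would give a holomorphic function $\tau $ on $L$, necessarily constant, and $f$ would be exceptional by Proposition \ref{minimal}.

Suppose finally that $f$ is an embedding. It identifies $M^{3}$ with the unit normal bundle of $g$. The map $w\mapsto \langle h,w\rangle dz^{2}$ is a real isomorphism from the normal bundle onto the square of the canonical bundle of $L$, so the Euler number $e$ is even. The connection form dual to $T$ has nowhere vanishing curvature, because $S$ is not symmetric. Hence $e\neq 0$, and Hantzsche's theorem is contradicted again. So $f_{1}$ does not exist.
\end{proof}

\end{document}
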